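\documentclass[a4paper,leqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\del}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ii}{\mathrm i}
\newcommand{\m}{\mathrm m}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Ebf}{\mathbf E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Stability of totally geodesic wave maps]{A short proof of the nonlinear stability of totally geodesic wave maps in non-isotropic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

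\begin{abstract}
We give a short proof of the theorem of Duan, Ma and Zhang on the stability of rank-one totally geodesic wave maps from $\RR^{1+2}$ to a non-isotropic manifold. The proof works on the slices $t=\mathrm{const}$ and has a single bootstrap assumption. One energy estimate for the linearized system shows that a weighted norm of the profile grows slowly. Non-resonance makes the profile converge weakly at a power rate, and interpolation closes the argument. No curved foliation, conformal energy or null condition is needed. The hypotheses on the data are weaker than the original ones, and we also obtain linear scattering.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and objectives}
A map from Minkowski space $(\RR^{1+2},\m)$ to a Riemannian manifold $(N,h)$ is a \emph{wave map} when its second fundamental form is trace-free. It is \emph{totally geodesic} when this form vanishes, that is, when it sends lines to geodesics. Totally geodesic maps of rank one are the simplest wave maps of infinite energy.

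Abbrescia and Chen \cite{AC} reduced their stability to a small data problem for a wave--Klein--Gordon system, and solved it for space-form targets in three or more space dimensions. Dimension two was treated by Duan and Ma \cite{DuM}, and more simply by Dong and Wyatt \cite{DW}. These works concern compactly supported perturbations. Duan, Ma and Zhang \cite{DMZ} dropped both the isotropy of the target and the condition on the support. Their argument uses a Euclidean-hyperboloidal foliation, a conformal energy on its slices, a normal form adapted to it, and a hierarchy of energies with at least four vector fields. We know of no other proof of their theorem. Related two-dimensional systems with non-compact data are studied in \cite{DoM,Cheng,DGL}. Those systems have one mass and no quadratic self-interaction in the Klein--Gordon equations, and the data have twelve or more derivatives and high weights.

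Our objective is to prove the theorem of \cite{DMZ} from a few classical linear estimates, using only one boost and one rotation at a time.

\subsection{Notation and main result}
A rank-one totally geodesic map has the form $\varphi=\gamma\circ\ell$, with $\gamma$ a unit speed geodesic and $\ell$ an affine function (Section \ref{sec-geo}). It is \emph{time-like} if $\m(d\ell,d\ell)<0$ and \emph{space-like} if $\m(d\ell,d\ell)>0$. The following notions are those of \cite{DMZ}.

\begin{definition}
Let $\Rm$ be the curvature tensor of $N$, $\dim N=n+1$, and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of the form $\kappa(y,y)=h(\Rm(y,\dot\gamma)\dot\gamma,y)$ on $\dot\gamma^\perp$.
\begin{itemize}
\item $N$ is locally symmetric along $\gamma$ if $\nabla_{\dot\gamma}\nabla^k\Rm=0$ on $\gamma$ for all $k\ge0$.
\item $\varphi$ is linearly stable if it is time-like and $\kappa>0$, or space-like and $\kappa<0$.
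\item $\gamma$ is non-resonant if $|\lambda_i|^{1/2}+|\lambda_j|^{1/2}\ne|\lambda_k|^{1/2}$ for all $i,j,k$.
\end{itemize}
\end{definition}

We work throughout in normal coordinates on a tube of fixed width about $\gamma$, where the Christoffel symbols are bounded with all their derivatives. This setting is implicit in \cite{DMZ}, where the symbols are replaced by their Taylor series along $\gamma$, whose coefficients are constant.

\begin{theorem}[Main result, geometric version]\label{thm-geo}
Let $\varphi=\gamma\circ\ell:\RR^{1+2}\to N$ be linearly stable. Assume that $\gamma$ is non-resonant and that $N$ is locally symmetric along $\gamma$. Then $\varphi$ is nonlinearly stable: every perturbation of its Cauchy data that is small in the sense of \eqref{data} generates a global wave map, and the perturbation obeys \eqref{result}.
\end{theorem}

\subsection{Main difficulties and strategy of proof}
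The quadratic terms have $L^2$ norm of order $t^{-1}$, which just fails to be integrable. Moreover, the Klein--Gordon data carry only a weight $\la x\ra^\eta$ with $\eta\in(1/2,1)$, so their boosts need not have finite energy (Remark \ref{rk-data}).

We study the \emph{profile} $f(t)$, which is the solution pulled back by the free flow, in spaces $X^s$ that measure a spatial weight of order $s$. The bootstrap assumption is that $f$ is small in $X^\sigma$, for some $\sigma$ slightly below $\eta$. There are three steps.
\begin{enumerate}
\item The energy of any solution of the linearized system grows at most like $t^{C\vep}$.
\item We apply this to boosts and to differences of solutions with truncated data. It follows that $f$ grows at most like $t^\delta$ in the stronger space $X^\eta$.
\item Tested against a Schwartz function, $\del_tf$ is $O(t^{-1-\beta})$. By interpolation with (2), the increments of $f$ over dyadic time intervals are summable in $X^\sigma$.
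\end{enumerate}
The simplification comes from step (3). A gain over $t^{-1}$ is needed only in a weak norm, where losses of weights and derivatives do not matter.

The individual tools are known. The boosts and the density $e$ of Section \ref{sec-decay} come from Klainerman \cite{Kl}. The link \eqref{boost} between boosts and profiles is used, for instance, by Ionescu and Pausader \cite{IP}. Combining rotations with local energy decay is the method of Keel, Smith and Sogge \cite{KSS}, and angular Sobolev algebras appear in \cite{MNNO}. The flux estimate \eqref{S2} is a form of Alinhac's ghost weight estimate \cite{Al}, applied to Klein--Gordon fields by Dong \cite{Dong}. We use Shatah's normal form \cite{Sh}, at small frequencies only, and Katayama's treatment of sources in divergence form \cite{Ka}. Step (2) is nonlinear interpolation in the sense of Tartar \cite{Ta}. The phase computation in step (3) is in the spirit of space-time resonances \cite{GMS}.

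\subsection{Organization of the article}
Part 1 derives the system and states the PDE version of the theorem. Part 2 contains the estimates for free solutions. Part 3 carries out the three steps.

\subsection{Conventions}
We write $\m=\mathrm{diag}(-1,1,1)$, $\Box=\del_t^2-\Delta$, $r=|x|$, $\tau=1+t+r$, $\del=(\del_t,\nabla)$ and $D=-\ii\nabla$. The boosts and the rotation are $L_a=x_a\del_t+t\del_a$ and $\Omega=x_1\del_2-x_2\del_1$. Here $a\in\{1,2\}$, while $\alpha\in\{0,1,2\}$. The norm of $L^2(\RR^2)$ is $\|\cdot\|$, and $\|f\|_{(m)}=\|\la x\ra^mf\|_{H^m}$. The function $\chi$ is smooth and radial, equals $1$ on $\{r\le1\}$, and is supported in $\{r\le2\}$.

Besides the energy identity and the Hardy and Sobolev inequalities, we use two textbook facts; see \cite[Chapters 6 and 7]{Ho}. The first is the local theory of semilinear wave equations, recalled in Section \ref{sec-boot}. The second is the dispersive estimate, valid for $c>0$ and $m$ large:
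\begin{equation}\label{disp}
\big\|e^{\ii t\sqrt{c^2-\Delta}}f\big\|_{L^\infty}\lesssim\la t\ra^{-1}\|f\|_{(m)}.
\end{equation}

\part{Geometric reduction}
\section{Formulation as a wave--Klein--Gordon system}\label{sec-geo}
\subsection{Factorization and normal coordinates}
A totally geodesic map sends lines through the origin to geodesics, so $\varphi(z)=\exp_{\varphi(0)}(d\varphi_0z)$. If the rank is one, then $d\varphi_0z=\ell(z)e_0$ for a unit vector $e_0$. Hence $\varphi=\gamma\circ\ell$ with $\gamma(s)=\exp(se_0)$.

Take a parallel orthonormal frame $e_0=\dot\gamma,e_1,\dots,e_n$ along $\gamma$. By local symmetry, every $\nabla^k\Rm$ has constant components in this frame. In particular we may assume that the frame diagonalizes $\kappa$. The normal coordinates are $(y^0,y)\mapsto\exp_{\gamma(y^0)}(\sum_{j\ge1}y^je_j)$.

\begin{lemma}\label{lem-geo}
The Taylor coefficients in $y$ of $h_{ij}$ and $\Gamma^i_{jk}$ at $y=0$ do not depend on $y^0$. All the Christoffel symbols are $O(|y|)$, and for $j\ge1$,
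\[
\Gamma^0_{00}=O(|y|^3),\qquad\Gamma^0_{0j}=-\lambda_jy^j+O(|y|^2),\qquad\Gamma^j_{00}=\lambda_jy^j+O(|y|^2).
\]
\end{lemma}
\begin{proof}
Along the geodesic $s\mapsto(y^0,sy)$, the fields $J_0=\del_{y^0}$ and $J_j=s\del_{y^j}$ are Jacobi fields with data $(e_0,0)$ and $(0,e_j)$. In a parallel frame they solve $J''+A(s)J=0$, where $A^{(k)}(0)=(\nabla^k_{y,\dots,y}\Rm)(\cdot,y)y$ is independent of $y^0$. This gives the first claim. It also gives $J_0=e_0-\frac12s^2\Rm(e_0,y)y+O(s^3)$ and $J_j=se_j+O(s^3)$. Thus $h_{ij}=\delta_{ij}+O(|y|^2)$ and $h_{00}=1-\kappa(y,y)+O(|y|^3)$. Insert these in the formula for $\Gamma^i_{jk}$, noting that $\del_{y^0}h_{ij}$ vanishes to infinite order.
\end{proof}

\subsection{The system and the PDE version of the main result}
Write the perturbed map as $Y=(\ell+u,v)$, and set
\[
\phi=(\phi_0,\phi_1,\dots,\phi_n)=(u,v),\qquad w=(v,\del v,\del u).
\]
The wave map equation $\Box\phi_i=\Gamma^i_{jk}(Y)\,\m(dY^j,dY^k)$ becomes
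\begin{equation}\label{sys}
(\Box+c_i^2)\phi_i=F_i,\qquad0\le i\le n,
\end{equation}
with $c_0=0$ and $c_j^2=-\m(d\ell,d\ell)\lambda_j$. Expand the Christoffel symbols in $v$, with a remainder of order eight. The hypotheses of Theorem \ref{thm-geo} and Lemma \ref{lem-geo} give the following properties.
\begin{itemize}
\item[(H1)] For $i,j,k\ge1$, we have $c_i>0$ and $c_i+c_j\ne c_k$.
\item[(H2)] Each $F_i$ is a finite sum of terms $q\,p(w)$, where $p$ is a monomial of degree at least two with a factor from $v$. The coefficient $q$ is either a constant, or a smooth function $q(\ell+u,v)$ bounded with all its derivatives for small $v$. In the second case $p$ has at least eight factors from $v$.
\item[(H3)] Each monomial in $F_0$ has at least two factors from $(v,\del v)$. The quadratic part of $F_0$ is $\del_\alpha G^\alpha(v)$, where the $G^\alpha$ are quadratic forms.
\end{itemize}
Indeed, the quadratic part of $F_0$ is $-\sum_j\lambda_j\m(d\ell,d(v_j^2))$. These properties are all that we use. They hold for the system of \cite[Section 4.4]{DMZ}, whatever the constants in its nonlinear terms.

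\begin{theorem}[Main result, PDE version]\label{thm-pde}
Assume {\rm(H1)--(H3)}. Let $\eta\in(1/2,1)$ and $\theta=(1+\eta)/3$. There is $\vep_0>0$ such that, if
\begin{equation}\label{data}
\|\la x\ra^\eta w(0)\|_{H^2}+\|\la x\ra^\eta\Omega w(0)\|_{H^2}\le\vep\le\vep_0,
\end{equation}
then the solution of \eqref{sys} exists for all $t\ge0$, and
\begin{equation}\label{result}
\|w(t)\|_{H^1}\lesssim\vep,\qquad|v|+|\del v|\lesssim\vep\tau^{-\theta}\la r\ra^{\theta-1},\qquad|\del u|\lesssim\vep\la t\ra^{-1/2}.
\end{equation}
Each component scatters to a free solution in the energy norm.
\end{theorem}
The class of systems is invariant under time translation and time reversal, so Theorem \ref{thm-geo} follows.

\begin{remark}\label{rk-data}
The hypothesis of \cite[Theorem 4.1]{DMZ} is that, for all $|I|$ up to an order at least four,
\[
\|\la x\ra^{\eta+1/2+|I|}\nabla^I\del u(0)\|+\|\la x\ra^{\eta+|I|}\nabla^I(v,\del v)(0)\|\lesssim\vep.
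\]
Since $|\Omega f|\le r|\nabla f|$, the bounds with $|I|\le3$ already imply \eqref{data}, up to a constant. So Theorem \ref{thm-pde} contains that theorem.

This hypothesis allows $v(0)=0$ and $\del_tv_j(0)=\vep\la x\ra^{-2}$, for which $L_av(0)\notin L^2$. As far as we can see, the initial energy bounds of \cite[Section 13.3]{DMZ} therefore need more decay than is assumed there; compare the discussion of initial weights in \cite{Cheng}. We prove the statement as written.
\end{remark}

\part{Linear estimates on flat slices}
\section{Functional spaces and decay estimates}\label{sec-decay}
\subsection{Functional spaces}
We have $1/2<\theta<\min(\eta,2/3)$. Fix $\sigma\in(\theta,\eta)$. Let $O_\vartheta$ be the rotation by the angle $\vartheta$, and define
\[
|f|_0(x)=\|\vartheta\mapsto f(O_\vartheta x)\|_{H^1(\mathbb S^1)},\qquad|f|_k=\sum_{|I|\le k}|\nabla^If|_0,\qquad\|f\|_k=\big\||f|_k\big\|.
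\]
Thus $\|f\|_k\simeq\|f\|_{H^k}+\|\Omega f\|_{H^k}$. Since $H^1(\mathbb S^1)$ is an algebra of bounded functions, $|f|\lesssim|f|_0$ and $|fg|_k\lesssim|f|_k|g|_k$. Set
\[
K(R,f)=\inf_{f=g+h}\big(\|g\|_1+R^{-1}\|\la x\ra h\|_2\big),\qquad\|f\|_{X^s}=\sup_{R\ge1}R^sK(R,f).
\]
With $S_R=\chi(x/R)\chi(D/R)$, the definitions give
\begin{equation}\label{interp}
\|f\|_1\lesssim\|f\|_{X^\sigma}\le\|f\|_1^{1-\sigma/\eta}\|f\|_{X^\eta}^{\sigma/\eta},\qquad\|f-S_Rf\|_1\lesssim K(R,f).
\end{equation}

Let $c\ge0$ and $\Lambda=\sqrt{c^2-\Delta}$. For a real solution of $(\Box+c^2)\phi=F$, put $U=(\del_t+\ii\Lambda)\phi$. The \emph{profile} is $f=e^{-\ii t\Lambda}U$, and it satisfies $\del_tf=e^{-\ii t\Lambda}F$. The components of $(c\phi,\del\phi)$ are $\Re\nu(D)U$, with $\nu(\xi)\in\{-\ii c/\Lambda,\,1,\,\xi_a/\Lambda\}$. These multipliers are bounded for the norms $\|\cdot\|_k$. From $[\Lambda,x_a]=-\del_a\Lambda^{-1}$ we obtain
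\begin{equation}\label{boost}
(\del_t+\ii\Lambda)L_a\phi=(t\del_a+\ii\Lambda x_a)U+x_aF=\ii e^{\ii t\Lambda}\Lambda(x_af)+x_aF.
\end{equation}

\subsection{Decay estimates}
Define a weight and a neighborhood of the light cone by
\[
\mu=\tau^{-\theta}r^{\theta-1},\qquad\Ccal=\{t\ge2,\ t/2<r<2t\}.
\]
We also set
\[
b_T(z)=\la z\ra^{-1/2}\big(\la z\ra^{1/2-\theta}+(\la z\ra/T)^{1/4}\big)^{2\theta-1}\mathbf 1_{|z|\le2T}.
\]
Only one property of $b_T$ is needed later: it is bounded in $L^2\cap L^\infty(\RR)$, uniformly in $T\ge1$.

\begin{proposition}\label{prop-decay}
Let $\phi$ be the free solution with profile $f$, where $\|f\|_{X^\sigma}\le1$. Let $w=(c\phi,\del\phi)$. For $t\ge0$ and $\rho>0$,
\begin{align}
&|\phi|_1+|\del\phi|_0\lesssim\mu&&\text{if }c>0,\label{D1}\\
&|w|_1\lesssim\mu&&\text{outside }\Ccal,\label{D2}\\
&|w|_1\lesssim T^{-1/2}b_T(t-r)&&\text{in }\Ccal\cap\{T\le t\le2T\},\label{D3}\\
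&\big\||w|_0\big\|_{L^2(|t-r|\ge\rho)}\lesssim\rho^{-\theta}&&\text{if }c=0.\label{D4}
\end{align}
\end{proposition}

\begin{proof}
Write $[h](r)=\|h(r\,\cdot)\|_{L^2(\mathbb S^1)}$, $E=\|f\|$ and $M=\|\la x\ra f\|_{H^1}$. It suffices to prove, for Schwartz $f$, the corresponding bounds on $[\phi]$ and $[w]$ with an extra factor $E^{1-\theta}M^\theta$. Indeed, we can apply those bounds to $\nabla^I\Omega^j\phi$ with $|I|,j\le1$, and also to $\del_t\Omega^j\phi$ when $c>0$. This gives the proposition with the factor $\|f\|_1^{1-\theta}\|\la x\ra f\|_2^\theta$. A general $f$ is a sum $\sum_{l\ge0}f^{(l)}$ with $\|f^{(l)}\|_1\lesssim2^{-l\sigma}$ and $\|\la x\ra f^{(l)}\|_2\lesssim2^{l(1-\sigma)}$, and the factors $2^{l(\theta-\sigma)}$ are summable.

We will use $(EM)^{1/2}\le E^{1-\theta}M^\theta$ and the radial Sobolev inequalities
\begin{equation}\label{rad}
r[h](r)^2\le2\|h\|\,\|\nabla h\|_{L^2(|x|>r)},\qquad[h](r)\lesssim r^{\theta-1}\|h\|^{1-\theta}\|\nabla h\|^\theta.
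\end{equation}
The first follows by integrating $\del_r(h^2)$. It implies the second for $r\ge r_0=\|h\|/\|\nabla h\|$. For $r<r_0$, use $[h](r)\le[h](r_0)+\|\nabla h\|\log^{1/2}(r_0/r)$.

\smallskip
\emph{Step 1: away from the cone.} The symbols $\xi\nu(\xi)$ are Lipschitz, so $\|\la x\ra\nabla w(0)\|\lesssim M$. For $r\ge2t$, the energy inequality on a domain of dependence gives $\|\nabla w(t)\|_{L^2(|x|>r)}\lesssim M/r$. Hence
\begin{equation}\label{far}
[w]\lesssim r^{-1}(EM)^{1/2}\qquad(r\ge2t).
\end{equation}
The region $t\le2$, $r\le4$ is covered by the second inequality in \eqref{rad}.

For $t\ge2$ and $r\le2t$, consider
\[
e=c^2\phi^2+\Big(1-\frac{r^2}{t^2}\Big)(\del_t\phi)^2+|t^{-1}L\phi|^2=|w|^2+\frac2t\,\del_t\phi\;x\cdot\nabla\phi.
\]
Put $W=|w|+|cL\phi|+|\del L\phi|$, so that $\|W\|\lesssim M$ by \eqref{boost}. Using $\del_a=t^{-1}L_a-(x_a/t)\del_t$, we find
\begin{gather*}
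\Delta\phi=\frac{r^2}{t^2}\del_t^2\phi+O(t^{-1}W),\\
\del_ae=-\frac{2x_a}t\,\del_t\phi\,\Big(c^2\phi+\Big(1-\frac{r^2}{t^2}\Big)\del_t^2\phi\Big)+O(t^{-1}|w|W).
\end{gather*}
The equation for $\phi$ therefore gives
\begin{equation}\label{grad}
|\nabla e|\lesssim t^{-1}|w|W.
\end{equation}
For $r\le3t/4$ we have $e\simeq|w|^2$, so $|\nabla\sqrt e|\lesssim W/t$. Apply the second inequality in \eqref{rad} to $\sqrt e$ times a cutoff at scale $t$. This gives $[w]\lesssim r^{\theta-1}E^{1-\theta}(M/t)^\theta$ for $r\le t/2$, and completes \eqref{D2}.

\smallskip
\emph{Step 2: near the cone.} Fix $t\ge2$ and a segment $\{r\omega:t/2\le r\le2t\}$ with $|\omega|=1$. Let
\[
A(\omega)=|w(t,2t\omega)|^2+t^{-1}\int_{t/2}^{2t}|w|W\,dr.
\]
By \eqref{far} and Cauchy--Schwarz, $\int A\,d\omega\lesssim t^{-2}EM$. The function $|t^{-1}L\phi|^2$ also satisfies \eqref{grad}. Integrating from $r=2t$ gives $|e|+|t^{-1}L\phi|^2\lesssim A$ on the segment.

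Consider a point of the segment where $\phi^2$ is largest. If $r\le t$, then $c^2\phi^2\le e$. If $t<r<2t$, then $\del_r\phi=0$, so $|\del_t\phi|\le|t^{-1}L\phi|$ and $c^2\phi^2\le e+3|t^{-1}L\phi|^2$. If $r=2t$, then $c^2\phi^2\le A$. Thus $c^2\phi^2\lesssim A$ on the whole segment. The definition of $e$ now gives $|1-r/t|\,|\del\phi|^2\lesssim A$. Using \eqref{rad} when $|t-r|\le1$, we conclude that
\begin{equation}\label{near}
[c\phi]\lesssim t^{-1}(EM)^{1/2},\qquad[w]\lesssim(t\la t-r\ra)^{-1/2}(EM)^{1/2}\qquad\text{in }\Ccal.
\end{equation}
Together with Step 1, this proves \eqref{D1}.

\smallskip
\emph{Step 3: proof of \eqref{D4}.} Off the cone, the kernel of $e^{\ii t|D|}|D|^{-1}$ is a branch of $(2\pi)^{-1}(r^2-t^2)^{-1/2}$. Its first derivatives are $O((t+r)^{-1/2}|t-r|^{-3/2})$, so their norm in $L^2(|t-r|\ge\rho/2)$ is $O(1/\rho)$. Splitting $f$ at $r=\rho/2$, we get
\[
\|w\|_{L^2(|t-r|\ge\rho)}\lesssim\|f\|_{L^2(r>\rho/2)}+\rho^{-1}\|f\|_{L^1(r<\rho/2)}\lesssim\rho^{-\theta}\|r^\theta f\|\le\rho^{-\theta}E^{1-\theta}M^\theta.
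\]

\emph{Step 4: proof of \eqref{D3}.} Let $z=t-r$. We claim that in $\Ccal$,
\begin{equation}\label{near2}
[w]\lesssim(t\la z\ra)^{-1/2}\big(\la z\ra^{1/2-\theta}+(\la z\ra/t)^{1/4}\big)M.
\end{equation}
If $c=0$, apply Step 3 to $\phi$ and $\nabla\phi$, and then \eqref{rad} on an annulus of unit width. If $c>0$, split $f$ smoothly at the frequency $\lambda=(t/\la z\ra)^{1/2}$. The low part contributes $t^{-1}\lambda^{1/2}M$, by the first bound of \eqref{near} applied to it and to its derivatives. The high part has $E\lesssim M/\lambda$, and contributes $(t\la z\ra\lambda)^{-1/2}M$ by the second bound. This proves \eqref{near2}. The geometric mean of \eqref{near2} and \eqref{near}, with exponents $2\theta-1$ and $2-2\theta$, gives \eqref{D3}.
\end{proof}

\section{Space-time estimates}
Let $P=\chi(D/d)$ for a fixed $d>0$. Put $\Pi=1-P$ if $c>0$, and $\Pi=1$ if $c=0$. Thus $\Pi$ selects frequencies whose group velocity stays away from zero.

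\begin{lemma}
Let $T\ge2$, and let $J\subset[T,2T]$ be an interval. Then
\begin{align}
\|\mu\,\Pi e^{\ii t\Lambda}f\|_{L^2(J\times\RR^2)}&\lesssim T^{-\theta}|J|^{\theta-1/2}\|f\|,\label{S1}\\
\|b_T(t-r)\Lambda^{-1}e^{\ii t\Lambda}f\|_{L^2(J\times\RR^2)}&\lesssim\|f\|&&(c>0),\label{S2}\\
\|Pe^{\ii t\Lambda}f\|_{L^2(J;L^\infty)}&\lesssim(\log T)^{1/2}\|f\|&&(c>0),\label{S3}\\
\Big\|\int_Je^{-\ii t\Lambda}\Pi F\,dt\Big\|&\lesssim(|J|/T)^\theta\sup_J\|\mu^{-1}F\|.\label{S4}
\end{align}
\end{lemma}
\begin{proof}
For \eqref{S1} we use the local smoothing argument of \cite{KPV}. Split the Fourier support of $\Pi f$ into four sectors. On $\{\xi_1\ge|\xi|/2\}$, for example, $\del_{\xi_1}\Lambda\gtrsim1$. The change of variable $\xi_1\mapsto\Lambda$ and Plancherel's theorem in $(t,x_2)$ bound this piece in $L^\infty_{x_1}L^2_{t,x_2}$ by $\|f\|$. With conservation of the $L^2$ norm, this gives
\[
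\|\Pi e^{\ii t\Lambda}f\|_{L^2(J\times\{r\le\rho\})}\lesssim\min(\rho,|J|)^{1/2}\|f\|.
\]
Multiply by $T^{-\theta}\rho^{\theta-1}$ and sum over dyadic $\rho$. Estimate \eqref{S4} follows from \eqref{S1} by duality.

For a free Klein--Gordon solution $\phi$, the energy flux through the cone $\{t-r=z\}$ controls the integral of $c^2\phi^2$ over that cone. Multiplying by $b_T(z)^2$ and integrating in $z$ gives \eqref{S2}. Finally, by \eqref{disp}, the kernel of $P^2e^{\ii(t-s)\Lambda}$ is $O(\la t-s\ra^{-1})$. The $TT^*$ argument and Schur's test give \eqref{S3}.
\end{proof}

We also need these bounds for a profile that depends on time. For $g$ defined on $I=[T,T']\subset[T,2T]$, let
\[
V(g)=\inf_{g=g_1+g_2}\Big(\int_I\|\del_tg_1\|_1\,dt+\sup_{s\ne t}\frac{\|g_2(t)-g_2(s)\|_1}{(|t-s|/T)^\theta}\Big).
\]
Note that $\|g(t)-g(T)\|_1\le V(g)$. The next lemma is an elementary case of the transference arguments in \cite{CK,KT}.

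\begin{lemma}\label{lem-transfer}
With $J=I$, estimates \eqref{S1}--\eqref{S3} hold for $g(t)$ in place of $f$, with $|\cdot|_1$ in place of the absolute value on the left and $\|g(T)\|_1+V(g)$ in place of $\|f\|$ on the right.
\end{lemma}
\begin{proof}
For constant $g$, commute with $\nabla$ and $\Omega$. For $g_1$, use Minkowski's inequality. Now let $g_2$ have H\"older quotient at most $1$. Divide $I$ into $2^l$ equal intervals, and let $g^{(l)}$ be the step function given by the values of $g_2$ at their left endpoints. Then $g^{(l)}-g^{(l-1)}$ has $2^l$ steps of size $O(2^{-l\theta})$. All three norms are $L^2$ in time, so this difference contributes $O(2^{l/2-l\theta})$. The sum converges because $\theta>1/2$.
\end{proof}

\part{Global stability}
\section{Initial data and bootstrap assumption}\label{sec-boot}
\subsection{Truncation of the data}
The system \eqref{sys} is semilinear. It is locally well posed for $(u,w)\in L^\infty\times H^2$ with $v$ small, and solutions depend continuously on the data. A solution continues, with any additional Sobolev regularity, as long as $\|w\|_{L^\infty}$ stays small.

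By Hardy's inequality for the angular mean of $u(0)$ and Poincar\'e's inequality on circles, there is a constant $u_\infty$ with $\|\la x\ra^{\eta-1}(u(0)-u_\infty)\|\lesssim\vep$. We absorb it into $\ell$. Then \eqref{data} gives
\[
\|\la x\ra^\eta w(0)\|_2+\|\la x\ra^{\eta-1}u(0)\|_2\lesssim\vep.
\]
Test functions are dense for this norm, which controls $\|u(0)\|_{L^\infty}$ by \eqref{rad}. It therefore suffices to prove uniform bounds, and a uniform rate of scattering, for data in $C_c^\infty$.

For $R=1,2,4,\dots$, let $\phi^R$ be the solution whose data are those of $\phi$ multiplied by $\chi(x/R)$. This is a finite family, since $\phi^R=\phi$ for large $R$. Let $f^R=(f^R_0,\dots,f^R_n)$ be the profiles, formed with $\Lambda_i=\sqrt{c_i^2-\Delta}$. At $t=0$,
\begin{equation}\label{init}
\|\la x\ra f^R(0)\|_2\lesssim\vep R^{1-\eta},\qquad\|f^{R'}(0)-f^R(0)\|_1\lesssim\vep R^{-\eta}\quad(R'\ge R).
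\end{equation}
Hence $\|f^R(0)\|_{X^\eta}\le C_0\vep$ for some $C_0\ge1$. Put $\vep_1=4C_0\vep$. Our bootstrap assumption is
\begin{equation}\label{boot}
\|f^R(t)\|_{X^\sigma}\le\vep_1\qquad\text{for all $R$ and }0\le t\le T_*.
\end{equation}
The left side is continuous in $t$, because the solutions are smooth and compactly supported in $x$. Implicit constants below are independent of $\vep$, $R$, $T_*$ and the support of the data.

\subsection{Bounds on the nonlinear terms}
We drop the index $R$. At each time $t$, Proposition \ref{prop-decay} applies to the free solution with profile $f(t)$. So \eqref{D1}--\eqref{D4} hold for the components of $w(t)$, with a factor $\vep_1$. Also $\|w\|_1\lesssim\vep_1$.

Call a function $a$ a \emph{multiplier} if $|a|_1\lesssim1+r^{\theta-1}$. Integrating from $r=1$ then gives $|a|_0\lesssim1$. Since $r^{\theta-1}\in L^4(r<1)$ and $H^1\subset L^4$, we also have $\|ah\|_1\lesssim\|h\|_1$. By \eqref{D1}--\eqref{D3} and the chain rule,
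\begin{equation}\label{mult}
\vep_1^{-1}\la t\ra^{1/2}w,\qquad\vep_1^{-1}\tau^{1/2}v,\qquad\tau^{-1}q(\ell+u,v)\qquad\text{are multipliers.}
\end{equation}
Here $q$ is any coefficient in (H2), or a derivative of one. Each pair of factors $v$ thus absorbs one power of $\tau$, which is the purpose of the eight factors in (H2). The same radial integration, applied to \eqref{D2}, gives
\begin{equation}\label{inner}
|w|_0\lesssim\vep_1\la t\ra^{-\theta}\la r\ra^{\theta-1}\qquad\text{for }r\le\max(1,t/2).
\end{equation}
In particular, \eqref{boot} implies \eqref{result}.

Write $F=Q(w,w)+\tilde F$, where $Q$ is symmetric and bilinear and $\tilde F$ collects the terms of degree at least three.

\begin{lemma}
Under \eqref{boot},
\begin{gather}
\|\tau v_jw\|_1+\|\tau F\|_1\lesssim\vep_1^2,\qquad\|\tilde F\|_1\lesssim\vep_1^3\la t\ra^{-3/2},\label{N1}\\
\|\tau\tilde F_0\|_0\lesssim\vep_1^3\la t\ra^{-\eta}.\label{N2}
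\end{gather}
\end{lemma}
\begin{proof}
For $r\ge\max(1,t/2)$ we have $\tau\mu\lesssim1$, and we use \eqref{D1} and $\|w\|_1\lesssim\vep_1$. For smaller $r$ we have $\tau\simeq\la t\ra$, and we use \eqref{D2} and $\|\mu^2\|\lesssim\la t\ra^{-1}$. This bounds $\tau v_jw$. The rest of \eqref{N1} follows from \eqref{mult}.

For \eqref{N2}, the outer region contributes $\vep_1^3\la t\ra^{-1}$, by (H3) and \eqref{D1}. The inner region contributes $\vep_1^3\la t\ra^{1-3\theta}\|\la r\ra^{3\theta-3}\|$, by \eqref{inner}. The last norm is finite since $\theta<2/3$, and $1-3\theta=-\eta$.
\end{proof}

\section{Energy estimate for the linearized system}
Let $\phi,\phi'$ be two members of the family. Let $\psi=(\psi_0,\dots,\psi_n)$ be real, smooth and compactly supported in $x$. Put $\dot w=(\psi_1,\dots,\psi_n,\del\psi)$, ordered as in $w$, and $\Psi_i=(\del_t+\ii\Lambda_i)\psi_i$. For a constant $E_0\ge0$, let
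\[
\Ebf(t)=E_0+\sup_{0\le s\le t}\|\Psi(s)\|_1.
\]

\begin{proposition}\label{prop-lin}
Assume \eqref{boot}, and suppose that on $[0,T_*]$,
\begin{equation}\label{lin}
(\Box+c_i^2)\psi_i=Q_i(w+w',\dot w)+H_i,\qquad\|H(t)\|_1\lesssim\vep_1\la t\ra^{-1}\Ebf(t).
\end{equation}
If $\vep_1$ is small, then $\Ebf(t)\lesssim\la t\ra^{C\vep_1}\Ebf(0)$.
\end{proposition}

\begin{proof}
By \eqref{mult}, the right side of the equation has $\|\cdot\|_1$ norm $O(\vep_1\la t\ra^{-1/2}\Ebf(t))$. This settles $t\le2$. Let $I=[T,T']\subset[T,2T]$ with $T\ge2$, and write $\Ebf=\Ebf(T')$. It suffices to show that
\begin{equation}\label{step}
\Ebf\le\Ebf(T)+C\vep_1\Ebf,
\end{equation}
and to iterate over dyadic intervals.

The form $Q_i$ is a combination of products $a\dot a$. Here $a$ is a component of $w+w'$ coming from $\phi_j+\phi_j'$, and $\dot a$ is a component of $\dot w$ coming from $\psi_k$. By (H2), at least one of the two is an undifferentiated Klein--Gordon field.

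\smallskip
\emph{Step 1: a normal form at small frequencies.} By (H1), we can fix $d$ in $P=\chi(D/d)$ so that
\[
\Phi=\pm\Lambda_j(\xi)\pm\Lambda_k(\zeta)-\Lambda_i(\xi+\zeta)\ne0\qquad\text{for }|\xi|,|\zeta|\le4d\text{ and }i,j,k\ge1.
\]
Take a product with $i,j,k\ge1$. Then $P(a\,P\dot a)$ is a sum of four bilinear Fourier multipliers, acting on $U_j+U_j'$ and $\Psi_k$ or on their conjugates. The symbols are smooth and supported in $|\xi|,|\zeta|\le4d$. Divide each symbol by the corresponding $\ii\Phi$. Let $B_i$ be the sum of the resulting expressions over all such products in $Q_i$.

Each new bilinear operator $\mathcal B$ has a Schwartz kernel. Rotating the variables of integration together with $x$, we get
\[
|\mathcal B(h_1,h_2)|_1(x)\lesssim\iint\la y\ra^{-3}\la z\ra^{-3}\,|h_1|_0(x-y)\,|h_2|_0(x-z)\,dy\,dz.
\]
Hence $\|\mathcal B(h_1,h_2)\|_1\lesssim\sup|h_1|_0\,\|h_2\|_0$. By \eqref{mult}, $|F_j|_0\lesssim\vep_1^2T^{-1}$ and $|\Re U_j|_0\lesssim\vep_1T^{-1/2}$. The last bound also holds for $\Im U_j$, as one sees by replacing $f$ with $-\ii f$. Therefore
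\[
\|B\|_1\lesssim\vep_1T^{-1/2}\Ebf,\qquad\Big\|(\del_t-\ii\Lambda_i)B_i-\sum P(a\,P\dot a)\Big\|_1\lesssim\vep_1T^{-1}\Ebf.
\]

Set $B_0=0$ and $g_i=e^{-\ii t\Lambda_i}(\Psi_i-B_i)$. From now on we form $\dot a$ from $\Psi-B$ instead of $\Psi$. By \eqref{mult}, this changes $a\dot a$ and $P(a\,P\dot a)$ by $O(\vep_1T^{-1}\Ebf)$ in $\|\cdot\|_1$. Up to errors of this size, $e^{\ii t\Lambda_i}\del_tg_i$ is thus the combination of the products $a\dot a$, with $P(a\,P\dot a)$ subtracted when $i,j,k\ge1$.

\smallskip
\emph{Step 2: the remaining terms.} Let $A=\Ebf+V(g)$. We claim that $V(g)\lesssim\vep_1A$. Write $a=a_{\rm in}+a_{\rm out}$ with $a_{\rm in}=\chi(4x/T)a$. Then
\[
a\dot a=a_{\rm out}\dot a+a_{\rm in}\Pi_k\dot a+\Pi_i\big(a_{\rm in}(1-\Pi_k)\dot a\big)+(1-\Pi_i)\big(a_{\rm in}(1-\Pi_k)\dot a\big).
\]
We estimate the four terms in turn, applying Lemma \ref{lem-transfer} to $\nu(D)g_k$ and $P\nu(D)g_k$.

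(i) We have $|a_{\rm out}|_1\lesssim\vep_1T^{-1}+\vep_1T^{-1/2}b_T(t-r)$. By \eqref{D1}, the second summand is needed only if $\dot a$ is an undifferentiated Klein--Gordon field. In that case \eqref{S2} applies. Hence $\int_I\|a_{\rm out}\dot a\|_1dt\lesssim\vep_1A$. The same bound holds with $P\dot a$ in place of $\dot a$.

(ii) By \eqref{D2}, $|a_{\rm in}|_1\lesssim\vep_1\mu$. So \eqref{S1} gives $\int_I\|a_{\rm in}\Pi_k\dot a\|_1dt\lesssim\vep_1A$.

(iii) By the same bound on $a_{\rm in}$ and \eqref{S4}, the third term contributes $O(\vep_1\Ebf)$ to the H\"older part of $V(g)$.

(iv) The fourth term occurs only for $i,k\ge1$, and equals $P(a_{\rm in}P\dot a)$. If $j\ge1$, subtracting $P(a\,P\dot a)$ leaves $-P(a_{\rm out}P\dot a)$, which is covered by (i). If $j=0$, we use \eqref{D4} with $\rho=T/2$, and \eqref{S3}:
\[
\int_I\|P(a_{\rm in}P\dot a)\|_1dt\lesssim\int_I\|a_{\rm in}\|_0\,\sup|P\dot a|_0\,dt\lesssim\vep_1T^{1/2-\theta}(\log T)^{1/2}A\lesssim\vep_1A.
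\]

This proves the claim, so $V(g)\lesssim\vep_1\Ebf$ for small $\vep_1$. Together with the bound on $B$, this gives \eqref{step}.
\end{proof}

\section{Slow growth of the weighted norm}
\begin{proposition}\label{prop-weight}
Let $\delta>0$. If \eqref{boot} holds and $\vep_1$ is small depending on $\delta$, then
\[
\|f^R(t)\|_{X^\eta}\lesssim_\delta\vep_1\la t\ra^\delta\qquad\text{for all $R$ and }0\le t\le T_*.
\]
\end{proposition}

\begin{proof}
We propagate the two bounds in \eqref{init}, in the form
\begin{gather}
\|f^{R'}-f^R\|_1\lesssim\vep_1R^{-\eta}\la t\ra^\delta\qquad(R'\ge R),\label{W1}\\
\|\la x\ra(f^R-k^R)\|_2\lesssim\vep_1R^{1-\eta}\la t\ra^\delta\qquad\text{for some $k^R$ with }\|k^R\|_{X^\eta}\lesssim\vep_1.\label{W2}
\end{gather}
These imply $K(R,f^{R'})\lesssim\vep_1R^{-\eta}\la t\ra^\delta$ for all dyadic $R,R'$, which is the proposition. Indeed, for $R\le R'$ write $f^{R'}=(f^{R'}-f^R)+f^R$. For $R>R'$, apply \eqref{W2} to $f^{R'}$.

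\smallskip
\emph{Step 1: differences.} The function $\psi=\phi^{R'}-\phi^R$ solves the equation in \eqref{lin} with $H=\tilde F^{R'}-\tilde F^R$. By \eqref{mult},
\[
\|H\|_1\lesssim\vep_1^2\la t\ra^{-1}\big(\|\dot w\|_1+\|\tau^{-1}\psi_0\|_1\big).
\]
The last term comes from the variable coefficients. Integrating $\del_t\psi_0$ in time bounds it by a constant times $\vep R^{-\eta}+\sup_{s\le t}\|\Psi(s)\|_1$. Proposition \ref{prop-lin} with $E_0=\vep_1R^{-\eta}$ gives \eqref{W1}.

\smallskip
\emph{Step 2: boosts and translations.} Drop the index $R$. Let $\psi=Z\phi$ with $Z\in\{\del_a,L_a\}$, and take $\phi'=\phi$. Now $H=2Q(w,Zw-\dot w)+Z\tilde F$.

The vector $Zw-\dot w$ vanishes in the undifferentiated components, and its other components are linear in $\del\phi$. So the first term of $H$ is a combination of components of $v_jw$, and \eqref{N1} applies. For $Z\tilde F$ we use \eqref{mult}. When $Z$ falls on a coefficient $q$, we use in addition that $\tau^{-1}Z(\ell+u,v)$ is a multiplier. Thus $\|H\|_1\lesssim\vep_1\la t\ra^{-1}(\vep_1+\|\Psi\|_1)$.

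Apply Proposition \ref{prop-lin} with $E_0=\vep_1$. By \eqref{boost}, \eqref{init} and \eqref{N1}, we obtain
\begin{equation}\label{W3}
\|f\|_2+\|\Lambda(xf)\|_1+\|Lv\|_1\lesssim\vep_1R^{1-\eta}\la t\ra^\delta.
\end{equation}
This is the bound required in \eqref{W2} for $f_1,\dots,f_n$ and for $(1-P)f_0$.

\smallskip
\emph{Step 3: low frequencies of the wave.} Here we use the divergence structure in (H3). Let $g^\alpha=\int_0^te^{-\ii s|D|}G^\alpha ds$. An integration by parts in time gives
\begin{equation}\label{low}
Pf_0(t)=P\Big(f_0(0)+\big[e^{-\ii s|D|}G^0\big]_0^t+\ii|D|g^0+\del_ag^a\Big)+k,\qquad k=\int_0^tPe^{-\ii s|D|}\tilde F_0\,ds.
\end{equation}
Commuting $x$ with the symbol shows that $\|\la x\ra Pe^{-\ii s|D|}h\|_2\lesssim\|(1+s+r)h\|_0$. For $\rho\ge1$, split the integral defining $k$ at $s=\rho$. By \eqref{N2},
\[
K(\rho,k)\lesssim\vep_1^3\int_\rho^\infty\la s\ra^{-1-\eta}ds+\vep_1^3\rho^{-1}\int_0^\rho\la s\ra^{-\eta}ds\lesssim\vep_1^3\rho^{-\eta}.
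\]
We take $k^R=(k,0,\dots,0)$.

The first two terms in \eqref{low} are controlled by \eqref{init} and \eqref{N1}. For the terms with $g^\alpha$, it suffices to bound $\|g^\alpha\|_0+\||D|(xg^\alpha)\|_0$. By \eqref{N1}, $\|g^\alpha\|_0\lesssim\vep_1^2\log(2+t)$. Next, $g^\alpha$ is the profile of the wave with source $G^\alpha$ and zero data. So \eqref{boost} gives
\[
\ii|D|(x_ag^\alpha)=\int_0^te^{-\ii s|D|}L_aG^\alpha\,ds-\big[e^{-\ii s|D|}(x_aG^\alpha)\big]_0^t.
\]
The boundary terms are $O(\vep_1^2)$ by \eqref{N1}. In the integral, $|L_aG^\alpha|_0\lesssim\vep_1\min(1,\mu)|Lv|_0$. On each dyadic interval we apply \eqref{S4}, where now $\Pi=1$, and then \eqref{W3}. The sum is $O(\vep_1^2R^{1-\eta}\la t\ra^\delta)$. This proves \eqref{W2}.
\end{proof}

\section{Conclusion of the bootstrap}
\subsection{Weak convergence of the profile}
\begin{proposition}\label{prop-weak}
There are an integer $m$ and a number $\beta>0$, independent of $\delta$, such that under \eqref{boot} every profile $f=f^R$ satisfies
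\[
|(\del_tf_i,h)_{L^2}|\lesssim\vep_1^2\la t\ra^{-1-\beta}\|h\|_{(m)}.
\]
\end{proposition}

\begin{proof}
Let $\|h\|_{(m)}=1$, with $m$ large. By \eqref{N1}, we need only consider $t\ge4$ and the quadratic terms. These give integrals $\int a_1a_2\,\overline{e^{\ii t\Lambda_i}h}\,dx$, where $a_1,a_2$ are components of $w$. By (H2) and (H3), at most one of the three factors is a wave.

\smallskip
\emph{One wave factor.} Proposition \ref{prop-decay} applies to the real and imaginary parts of all three factors. Bound the two Klein--Gordon factors by \eqref{D1}. For the wave factor, use its $L^2$ norm where $|t-r|\le t^{1/2}$, and \eqref{D4} elsewhere. The integral is at most a constant times
\[
\vep_1^2\big(\|\mu^2\|_{L^2(|t-r|\le t^{1/2})}+t^{-\theta/2}\|\mu^2\|\big)\lesssim\vep_1^2t^{-5/4}.
\]

\emph{No wave factor.} Replace the profiles of $a_1$ and $a_2$ by their images under $S_\rho$. By \eqref{disp} and \eqref{interp}, the error is $O(\vep_1^2t^{-1}\rho^{-\sigma})$. The new profiles have $\|\cdot\|_{(m)}$ norm $O(\vep_1\rho^{2m})$. In Fourier variables we are left with integrals
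\[
\int e^{\ii t\Phi(\Xi)}A(\Xi)\,d\Xi,\qquad\Phi=\sum_{l=1}^3M_l\la\xi_l/M_l\ra,
\]
over the four-dimensional space of $\Xi=(\xi_1,\xi_2,\xi_3)$ with $\xi_1+\xi_2+\xi_3=0$. Each $M_l$ is a mass with a sign, so $M_1+M_2+M_3\ne0$ by (H1). The amplitude and its first three derivatives are $O(\vep_1^2\rho^{4m})$, and they decay like any prescribed power of $\la\Xi\ra$ if $m$ is large.

Put $p_l=\xi_l/M_l$. In the coordinates $(\xi_1,\xi_2)$, we have $\nabla_{\xi_l}\Phi=p_l/\la p_l\ra-p_3/\la p_3\ra$. The Hessian of $\la p\ra$ is at least $\la p\ra^{-3}$. Hence
\[
|\nabla\Phi|\gtrsim\la\Xi\ra^{-3}\max_l|p_l-p_3|\gtrsim\la\Xi\ra^{-3}|\Xi|,
\]
where the last step uses $\sum M_lp_l=0$ and $\sum M_l\ne0$. All derivatives of $\Phi$ are bounded.

Cut the integral smoothly at $|\Xi|=t^{-1/2}$. The inner region has volume $O(t^{-2})$. In the outer region, three integrations by parts give the factor $t^{-3}\int_{|\Xi|>t^{-1/2}}|\Xi|^{-6}d\Xi\lesssim t^{-2}$. The total is $O(\vep_1^2(t^{-1}\rho^{-\sigma}+t^{-2}\rho^{4m}))$. Choose $\rho=t^{1/(4m+1)}$ and $\beta=\sigma/(4m+1)$.
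\end{proof}

\subsection{Proof of Theorem \ref{thm-pde}}
Let $T\ge1$, let $t,t'\in[T-1,2T-1]\cap[0,T_*]$, and put $g=f^R(t')-f^R(t)$. By Proposition \ref{prop-weak} and duality, $\|S_\rho g\|_1\lesssim\rho^{2m+3}\vep_1^2T^{-\beta}$. By \eqref{interp} and \eqref{boot}, $\|g-S_\rho g\|_1\lesssim\vep_1\rho^{-\sigma}$. Optimizing over $\rho\ge1$, we get
\[
\|g\|_1\lesssim\vep_1(\vep_1T^{-\beta})^{\sigma/(\sigma+2m+3)}.
\]
Interpolating with Proposition \ref{prop-weight}, by means of \eqref{interp}, gives
\begin{equation}\label{final}
\|g\|_{X^\sigma}\lesssim\vep_1^{1+\beta'}T^{\delta-\beta\beta'},\qquad\beta'=\Big(1-\frac\sigma\eta\Big)\frac\sigma{\sigma+2m+3}>0.
\end{equation}
Fix $\delta=\beta\beta'/2$ and sum over dyadic $T$. If $\vep_0$ is small enough,
\[
\|f^R(t)\|_{X^\sigma}\le C_0\vep+C\vep_1^{1+\beta'}\le\vep_1/2.
\]
This improves \eqref{boot}. By continuity and the continuation criterion, all the $\phi^R$, and in particular $\phi$, are global and satisfy \eqref{boot}. Hence they satisfy \eqref{result}. By \eqref{final}, $f(t)$ converges in $X^\sigma$ at the rate $t^{-\delta}$, which gives scattering. The bounds are uniform, so they pass to all data satisfying \eqref{data}. \qed

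\end{document}
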